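# Simplicity of reduced group Banach algebras by counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Phillips proved that simplicity and uniqueness of the trace pass from $C^*_{\mathrm r}(G)$ to the reduced group algebras on $\ell^p$, Orlicz and Lorentz spaces. His proof combines the theorems of Kalantar–Kennedy and Haagerup with three interpolation theorems. We give a short direct proof that cites none of these results. It rests on one counting lemma and Jensen's inequality.

## 1. Introduction

Let $G$ be a discrete group with identity $e$, and put $(\lambda_g\xi)(t)=\xi(g^{-1}t)$. Let $E$ be the closed span of the point masses $\delta_t$ in one of the following spaces of functions on $G$.

* The space $\ell^p(G)$, with $1<p<\infty$.
* The Orlicz space with norm $\|\xi\|=\inf\{s>0:\sum_t M(|\xi(t)|/s)\le1\}$. Here $M:[0,\infty)\to[0,\infty)$ is convex and vanishes exactly at $0$, and the sequence space $\ell^M$ is assumed reflexive.
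* The Lorentz space $\ell^{p,r}(G)$, with $1\le r<p<\infty$ and norm $\|\xi\|=\sup\big(\sum_n w_n|\xi(t_n)|^r\big)^{1/r}$. Here $w_n=n^{r/p}-(n-1)^{r/p}$, and the supremum is over finite sequences of distinct points $t_n$.

Let $F^E_{\mathrm r}(G)$ be the norm closure of $\mathbb CG=\operatorname{span}\{\lambda_g\}$ in $B(E)$. For $E=\ell^p(G)$ we write $F^p_{\mathrm r}(G)$. For $1<p<\infty$, the Liao–Yu algebra $B^{p,*}_{\mathrm r}(G)$ is the completion of $\mathbb CG$ in the norm $\max(\|a\|_{B(\ell^p)},\|a^*\|_{B(\ell^p)})$. By duality, it is the closure of the diagonal copy of $\mathbb CG$ in $B(\ell^p)\oplus B(\ell^{p'})$, where $1/p+1/p'=1$.

A *unital trace* is a bounded linear functional $\sigma$ with $\sigma(1)=1$ and $\sigma(ab)=\sigma(ba)$.

**Theorem.** *Let $A$ be any of the algebras $F^E_{\mathrm r}(G)$ or $B^{p,*}_{\mathrm r}(G)$.*

1. *If $C^*_{\mathrm r}(G)$ is simple, then $A$ is simple.*
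2. *If $C^*_{\mathrm r}(G)$ has a unique tracial state, then $A$ has a unique unital trace.*

### Previous work

The theorem is due to Phillips [Ph, Theorems 2.5, 3.6, 4.12, 6.5], who assumes $r>1$ and, in the Orlicz and Lorentz cases, that $G$ is countable. Earlier, Hejazian and Pooya [HP] treated $F^p_{\mathrm r}(G)$ for countable Powers groups. I know of no other proof of the general theorem.

Phillips starts from Haagerup's averaging estimates in $C^*_{\mathrm r}(G)$ [Ha]. The estimate for simplicity was found independently by Kennedy [Ke]. These estimates rest on the Furstenberg boundary characterizations of [KK, BKKO]. Phillips transfers them to $A$ by the interpolation theorems of Riesz–Thorin, Rao and Marcinkiewicz. The Orlicz case also needs a long construction of an auxiliary Orlicz function.

### What is new

The contribution is the proof. We replace the operator norm estimates by a counting statement, Lemma 1, which holds for every group and is proved in two paragraphs. We use it twice: first to exploit simplicity of $C^*_{\mathrm r}(G)$, and then to average in $A$. Both times we only have to read off the row and column sums of a nonnegative matrix.

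No universal boundary, injective envelope, crossed product, interpolation theorem or auxiliary Orlicz function is needed. Uncountable groups and the endpoint $r=1$ are covered with no extra work.

Sections 2–4 are a complete proof for $F^p_{\mathrm r}(G)$ and $B^{p,*}_{\mathrm r}(G)$. They use textbook convexity, Følner sets, the GNS construction, and the fact that injective $*$-homomorphisms of C\*-algebras are isometric. Section 5 checks the one further inequality needed for Lorentz and Orlicz spaces.

Several ideas are borrowed. Taking extreme points of a minimal convex set goes back to Furstenberg and Glasner [Gl, III.2]. Lemma 1 is an averaged form of a compactness lemma in [BKKO, §3.2], and is related to the syndeticity conditions of [KRS]. Lemma 2 follows [BKKO] in using a permutation representation with amenable stabilizers. The splitting in Lemma 3 and the final averaging argument descend from Powers [Po]; see also [HP].

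## 2. Row and column sums

Say that a matrix $S$ has *type $(\rho,\kappa)$* if its entries are nonnegative, its rows and columns are finitely supported, its row sums are at most $\rho$, and its column sums are at most $\kappa$.

Let $\Phi:[0,\infty)\to[0,\infty)$ be convex with $\Phi(0)=0$. Jensen's inequality in each row, followed by summation over the rows, gives

$$
\Phi\Big(\frac{|S\xi|}{\rho}\Big)\le\frac1\rho\,S\big(\Phi(|\xi|)\big),
\qquad
\sum\Phi\Big(\frac{|S\xi|}{\rho}\Big)\le\frac\kappa\rho\sum\Phi(|\xi|). \tag{1}
$$

Taking $\Phi(u)=u^p$ gives Schur's test:

$$
\|S\|_{B(\ell^p)}\le\rho^{1-1/p}\kappa^{1/p}. \tag{2}
$$

The only estimate we need on $E$ is the following.

> $(*)$ For every $\delta>0$ there is $\varepsilon>0$ such that every $G\times G$ matrix of type $(\varepsilon,1)$ or $(1,\varepsilon)$ has norm at most $\delta$ on $E$.

For $\ell^p$ this follows from (2). For the other spaces it is deduced from (1) in Section 5.

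## 3. The counting lemma

The group $G$ acts by left translation on the weak\* compact convex set of means on $G$, that is, states of $\ell^\infty(G)$. By Zorn's lemma, this set contains a minimal nonempty closed convex invariant subset $K$. Fix an extreme point $x$ of $K$, and give its orbit $X=Gx$ the relative weak\* topology. Every point of $X$ is extreme in $K$.

**Lemma 1.** *Let $U\subseteq X$ be nonempty and open, and let $\varepsilon>0$. There are $h_1,\dots,h_n\in G$, not necessarily distinct, such that*

$$
\#\{j:h_jy\notin U\}\le\varepsilon n\qquad\text{for every }y\in X.
$$

*Proof.* We may assume $U\ne X$. Let $L$ be the closed convex hull of $X\setminus U$. By Milman's theorem [Ru, Theorem 3.25], the extreme points of $L$ lie in the closure of $X\setminus U$. Points of $U$ are extreme in $K$ and lie outside this closure, so $L\neq K$. Hahn–Banach gives a continuous affine function $f:K\to\mathbb R$ with $\min_Kf<\min_Lf$. Normalize these two minima to be $0$ and $1$.

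The set $\{y\in K:f(hy)\ge\varepsilon\text{ for all }h\in G\}$ is closed, convex, invariant and not all of $K$. Hence it is empty. By compactness there are $k_1,\dots,k_m\in G$ such that the compact convex set
$$\{(f(k_1y),\dots,f(k_my)):y\in K\}\subseteq\mathbb R^m$$
misses $[\varepsilon,\infty)^m$. Separate these two sets strictly by a linear functional that is larger on the second. It is bounded below there, so its coefficients are nonnegative. Normalizing them gives a probability vector $(\mu_i)$ with
$$\max_{y\in K}\sum_i\mu_if(k_iy)<\varepsilon.$$
We may take the $\mu_i$ rational, with common denominator $n$. Let $h_1,\dots,h_n$ list each $k_i$ exactly $n\mu_i$ times. Since $f\ge0$ on $K$ and $f\ge1$ on $X\setminus U$, the lemma follows. ∎

Write $\tau(\sum c_g\lambda_g)=c_e$. Since $\tau(a)=(a\delta_e)(e)$, this extends to a unital trace of norm one on $C^*_{\mathrm r}(G)$ and on each algebra $A$.

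**Lemma 2.**

1. *If $C^*_{\mathrm r}(G)$ is simple and $F\subseteq G\setminus\{e\}$ is finite, then some point of $X$ is moved by every element of $F$.*
2. *If $C^*_{\mathrm r}(G)$ has a unique tracial state, then each $g\ne e$ moves some point of $X$.*

*Proof.* Let $H$ be any subgroup fixing the mean $x$. A choice of right coset representatives gives an $H$-equivariant map $G\to H$, which pushes $x$ to an invariant mean on $H$. So $H$ is amenable and has a Følner net $(B_i)$. The states defined by the unit vectors $|B_i|^{-1/2}1_{B_i}\in\ell^2(G)$ take the values $|gB_i\cap B_i|/|B_i|$ at $\lambda_g$. They therefore converge to a state $\varphi_H$ of $C^*_{\mathrm r}(G)$ with $\varphi_H(\lambda_g)=1_H(g)$.

For part 2, let $H$ be the kernel of the action on $X$. It is normal, so $\varphi_H$ is tracial. Thus $\varphi_H=\tau$ and $H=\{e\}$.

For part 1, let $H$ be the stabilizer of $x$. The GNS representation $\pi$ of $\varphi_H$ is the permutation representation on $\ell^2(X)$, with cyclic vector $\delta_x$. Since $C^*_{\mathrm r}(G)$ is simple, $\pi$ is isometric.

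Suppose that some $g\neq e$ fixes a nonempty open set $U\subseteq X$ pointwise. Apply Lemma 1 with $\varepsilon=\frac13$, and put $T=\frac1n\sum_j\lambda_{h_j^{-1}gh_j}$. The matrix $\pi(T)$ is doubly stochastic. Its diagonal entries are at least $\frac23$, because $h_j^{-1}gh_j$ fixes $y$ whenever $h_jy\in U$. So $\pi(T)-\frac23I$ has type $(\frac13,\frac13)$. As $\tau(T)=0$, inequality (2) gives the contradiction

$$
\tfrac23=\big|\tau(T-\tfrac23I)\big|\le\big\|T-\tfrac23I\big\|=\big\|\pi(T)-\tfrac23I\big\|\le\tfrac13 .
$$

Thus the fixed set of each $g\ne e$ is closed and nowhere dense in $X$. Finitely many such sets cannot cover $X$. ∎

## 4. Proof of the theorem

**Lemma 3.** *Suppose that some point of $X$ is moved by every element of the finite set $F\subseteq G$. For every $\delta>0$ there are $h_1,\dots,h_n\in G$ such that*

$$
\Big\|\frac1n\sum_j\lambda_{h_j^{-1}gh_j}\Big\|_A\le2\delta\qquad\text{for all }g\in F.
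$$

*Proof.* Since $X$ is Hausdorff, the given point has an open neighbourhood $U$ with $gU\cap U=\emptyset$ for all $g\in F$. Choose $\varepsilon$ by $(*)$. If $A=B^{p,*}_{\mathrm r}(G)$, choose it to work for both $\ell^p$ and $\ell^{p'}$. Take $h_1,\dots,h_n$ from Lemma 1, and let $P_j$ be multiplication by the indicator function of
$$D_j=\{t\in G:h_jtx\notin U\}.$$
Each $t\in G$ lies in at most $\varepsilon n$ of the sets $D_j$.

Fix $g\in F$ and put $u_j=\lambda_{h_j^{-1}gh_j}$. If $t\notin D_j$, then $gh_jtx\in gU$, so $h_j^{-1}gh_jt\in D_j$. Hence $u_j(1-P_j)=P_ju_j(1-P_j)$, and

$$
\frac1n\sum_ju_j=\frac1n\sum_ju_jP_j+\frac1n\sum_jP_ju_j(1-P_j).
$$

On the right, column $t$ of the first matrix and row $t$ of the second each have sum at most $\frac1n\#\{j:t\in D_j\}\le\varepsilon$. Both matrices are nonnegative, and their sum is doubly stochastic. So they have types $(1,\varepsilon)$ and $(\varepsilon,1)$ respectively, and $(*)$ applies. ∎

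**Uniqueness of the trace.** Let $\sigma$ be a unital trace on $A$, and let $g\ne e$. By Lemma 2(2), Lemma 3 applies to $F=\{g\}$. Since $\sigma$ is invariant under conjugation, $|\sigma(\lambda_g)|\le2\delta\|\sigma\|$ for every $\delta>0$. Thus $\sigma=\tau$ on $\mathbb CG$, and hence on $A$.

**Simplicity.** For $a\in A$ and $s,t\in G$ we have $(a\delta_t)(s)=\tau(a\lambda_{ts^{-1}})$. This is clear on $\mathbb CG$ and extends by continuity. For $B^{p,*}_{\mathrm r}(G)$ it holds in both components. So if $a\ne0$, then $\tau(a\lambda_g)\ne0$ for some $g$.

Consequently, any nonzero two-sided ideal $J$ contains an element $a$ with $\tau(a)=1$. Since $\tau(a-1)=0$, there are a finite set $F\subseteq G\setminus\{e\}$ and an element $b=\sum_{g\in F}b_g\lambda_g$ with $\|a-1-b\|<\frac12$. By Lemma 2(1) and Lemma 3, there is a unital contraction of the form
$$\Psi(z)=\frac1n\sum_j\lambda_{h_j}^{-1}z\lambda_{h_j}$$
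with $\|\Psi(b)\|<\frac12$. Then $\|\Psi(a)-1\|<1$. So $\Psi(a)\in J$ is invertible, and $J=A$. ∎

## 5. Property $(*)$ for Lorentz and Orlicz spaces

By density, it suffices to consider finitely supported $\xi$.

### Lorentz spaces

We show that the bound (2) holds unchanged. Put $\theta=r/p$. For finitely supported $u\ge0$, let

$$
W(u)=\sup\sum_nw_nu(t_n)=\int_0^\infty|\{u>s\}|^\theta\,ds .
$$

The two expressions agree because $w_n$ decreases and $w_1+\dots+w_k=k^\theta$. The first shows that $W$ is monotone and sublinear. By definition, $\|\xi\|^r=W(|\xi|^r)$.

Let $S$ have type $(\rho,\kappa)$, and let $B\subseteq G$ be finite. Then $S1_B\le\rho$ and $\sum S1_B\le\kappa|B|$, so Hölder's inequality gives

$$
W(S1_B)=\int_0^\rho|\{S1_B>s\}|^\theta\,ds\le\rho^{1-\theta}\kappa^\theta|B|^\theta .
$$

Write $u=\int_0^\infty1_{\{u>s\}}\,ds$, which is a finite sum. Sublinearity gives $W(Su)\le\rho^{1-\theta}\kappa^\theta W(u)$. By (1), $|S\xi|^r\le\rho^{r-1}S(|\xi|^r)$. Therefore $\|S\xi\|\le\rho^{1-1/p}\kappa^{1/p}\|\xi\|$, which proves $(*)$.

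### Orlicz spaces

Rescaling the variable of $M$ multiplies the norm by a constant, so we may assume $M(1)=1$. We use the standard growth bounds for reflexive $\ell^M$: there are $1<\alpha\le\beta<\infty$ and $c\ge1$ with

$$
c^{-1}s^\beta M(u)\le M(su)\le c\,s^\alpha M(u)\qquad(0\le s,u\le1). \tag{3}
$$

Indeed, let $\alpha_M$ be the supremum of the exponents for which such an upper bound holds, and $\beta_M$ the infimum of those for which such a lower bound holds. Then $1\le\alpha_M\le\beta_M\le\infty$. By [LT, Theorem 4.a.9], $\ell^M$ contains a copy of $\ell^1$ if $\alpha_M=1$, and a copy of $c_0$ if $\beta_M=\infty$. Reflexivity excludes both.

Put $m(\xi)=\sum_tM(|\xi(t)|)$, so that $\|\xi\|\le1$ exactly when $m(\xi)\le1$. Fix $0<\delta\le1$, and let $0<\varepsilon\le M(\delta)$. By convexity, $\varepsilon\le\delta$. Suppose $m(\xi)\le1$, which implies $|\xi|\le1$.

* If $S$ has type $(\varepsilon,1)$, then $|S\xi|/\varepsilon\le1$, and $m(S\xi/\varepsilon)\le1/\varepsilon$ by (1). The upper bound in (3), with $s=\varepsilon/\delta$, gives $m(S\xi/\delta)\le c\,\delta^{-\alpha}\varepsilon^{\alpha-1}$.
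* If $S$ has type $(1,\varepsilon)$, then $m(S\xi)\le\varepsilon\le M(\delta)$ by (1), so $|S\xi|/\delta\le1$. The lower bound in (3), with $s=\delta$, gives $m(S\xi/\delta)\le c\,\delta^{-\beta}\varepsilon$.

For small $\varepsilon$ both bounds are at most $1$, so $\|S\xi\|\le\delta$. This proves $(*)$ and completes the proof of the theorem. ∎

## Appendix: the auxiliary Orlicz function

This appendix is not used above. For completeness, it gives a short proof of Phillips's auxiliary result [Ph, Proposition 4.8], which exhibits $\ell^M$ as an interpolation space between $\ell^p$ and another Orlicz space.

**Proposition.** *Let $\ell^M$ be reflexive and $1<p<\infty$. There are $\theta\in(0,1)$ and a nondegenerate Orlicz function $N$ with $\sup_{v>0}N(2v)/N(v)<\infty$ such that $t^{(1-\theta)/p}N^{-1}(t)^\theta$ is the inverse of an Orlicz function equivalent to $M$ at zero.*

*Proof.* Assume $M(1)=1$. By (3), for $0<t\le u\le1$,
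$$c^{-1}(t/u)^{1/\alpha}\le M^{-1}(t)/M^{-1}(u)\le c\,(t/u)^{1/\beta}.$$
Put $\psi_0(t)=\big(M^{-1}(t)\,t^{-(1-\theta)/p}\big)^{1/\theta}$. For $\theta$ close to $1$, it follows that there are $0<a\le b<1$ and $C\geq 1$ with $C^{-1}(t/u)^b\le\psi_0(t)/\psi_0(u)\le C(t/u)^a$ in the same range. Define
$$\psi(t)=\inf_{0<u\le1}\psi_0(u)\big((t/u)^a+(t/u)^b\big)\qquad(t\ge0).$$
This function is concave, satisfies $C^{-1}\psi_0\le\psi\le2\psi_0$ on $(0,1]$, and satisfies $\psi(st)\ge s^a\psi(t)$ for $s\ge1$. So $\psi$ is an increasing homeomorphism of $[0,\infty)$, and $N=\psi^{-1}$ is convex with $N(2v)\le2^{1/a}N(v)$. Finally, $t^{(1-\theta)/p}\psi(t)^\theta$ is concave, being a weighted geometric mean of nonnegative concave functions. It is comparable to $M^{-1}$ on $(0,1]$, so its inverse is equivalent to $M$ at zero. ∎
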